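\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}

\begin{document}

\title{A short proof of Wang's arithmetic criterion for graphs being determined by their generalized spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is determined by its generalized spectrum (DGS) if its spectrum and the spectrum of its complement together identify it up to isomorphism.

Let $G$ be a graph on $n$ vertices with adjacency matrix $A$, and let $W=[e,Ae,\ldots,A^{n-1}e]$, where $e$ is the all-one vector. Wang [J. Combin. Theory Ser.~B 122 (2017), 438--451] proved that $G$ is DGS whenever $\det(W)/2^{\lfloor n/2\rfloor}$ is odd and square-free.

We give a short, self-contained proof of this theorem. Its main step is a congruence for numbers of walks, which follows from B\'ezout's identity for polynomials modulo $p$ and is the same for $p=2$ as for odd $p$. The rest is elementary linear algebra.
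\end{abstract}

\section{Introduction}

The eigenvalues of a graph do not always determine it. Collatz and Sinogowitz \cite{CS} exhibited two non-isomorphic cospectral graphs in 1957, and large supplies of such pairs were later found by Schwenk \cite{Sch} and by Godsil and McKay \cite{GM}. Certifying that a given graph has no cospectral mate is usually much harder; see the surveys \cite{DH,DH1}.

More can be done when the complement is taken into account. Two graphs are \textit{generalized cospectral} if they have the same adjacency spectrum and so do their complements. A graph $G$ is \textit{determined by its generalized spectrum} (DGS) if every graph generalized cospectral with $G$ is isomorphic to $G$. If $G$ has $n$ vertices and adjacency matrix $A$, its \textit{walk-matrix} is
$$W(G)=[e,Ae,\ldots,A^{n-1}e],$$
where $e$ is the all-one vector. Wang and Xu \cite{WX} observed that, when $W(G)$ is non-singular, the adjacency matrix of any generalized cospectral graph $H$ has the form $Q^TAQ$ with $Q$ rational and orthogonal and $Qe=e$. To prove that $G$ is DGS, one must then show that no prime occurs in the denominators of $Q$. In this way Wang obtained the following criterion, in which $\pm1$ count as square-free.

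\begin{them}[Wang \cite{W17}]\label{Main}
Let $G$ be a simple graph on $n$ vertices. If $\det W(G)/2^{\lfloor n/2\rfloor}$ is an odd square-free integer, then $G$ is DGS.
\end{them}

The original proof occupies two papers. Odd primes are excluded in \cite{W13} by constructing a null vector of $W(G)^T$ modulo $p^2$. The prime $2$ is excluded in \cite{W17} by means of Sachs' coefficient theorem and quadratic congruences modulo $4$.

Qiu, Wang, Wang and Zhang \cite{QWWZ} gave a considerably simpler proof, which is the one closest to ours. They find a linear relation modulo $p$ that is common to the columns of the two walk-matrices, and divide it by $p$. For $p=2$ the relation comes from Sachs' theorem and the Cayley--Hamilton theorem. For odd $p$ it comes from an analysis of the eigenvectors of the matrices $A+tee^T$ modulo $p$, together with a pigeonhole argument for choosing $t$. Van Werde \cite{VW} streamlined the latter argument and used it for graphs with loops. Wider sufficient conditions appear in \cite{WWZ,GWW}. Most recently, Xiang \cite{X} recovered Theorem~\ref{Main} from a local theory developed to show that almost all graphs are DGS. That theory identifies the discriminant module of the lattice $W(G)\mathbb{Z}^n$ with a finite ring, and compares two ideals in each local component of the ring.

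The purpose of this paper is to give a simpler proof. From \cite{QWWZ} we take the idea of working with both walk-matrices and with polynomials that annihilate $e$ modulo $p$. The difference is that we do not need a polynomial common to the two graphs. We show that \emph{any} such polynomial for $G$ and \emph{any} such polynomial for $H$ satisfy a congruence modulo $p^2$ (Lemma~\ref{key}), with no assumption on $p$, on ranks or on determinants. Under the hypothesis of Theorem~\ref{Main}, this congruence says directly that the entries of $Q$ are integers. To our knowledge, the lemma and this use of it are new.

Section 2 contains three known facts, with their proofs. Section 3 proves the congruence and Theorem~\ref{Main}; these two sections form the complete proof. Section 4 records what else the argument gives, and Section 5 concludes.

\section{Preliminaries}

Throughout, $G$ and $H$ are generalized cospectral simple graphs on $n$ vertices, with adjacency matrices $A$ and $B$ and walk-matrices $W=W(G)$ and $V=W(H)$. We assume $n\ge2$, since Theorem~\ref{Main} is trivial for $n=1$. The first two lemmas are standard.

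\begin{lemma}[cf.\ \cite{CDS}]\label{walks}
For every polynomial $h$ we have $e^Th(A)e=e^Th(B)e$.
\end{lemma}

\begin{proof}
The complement of $G$ has adjacency matrix $\bar A=ee^T-I-A$. As $\det(I+yz^T)=1+z^Ty$ for all vectors $y,z$, we have, for large real $x$,
$$\frac{\det((x+1)I+\bar A)}{\det(xI-A)}=\det\bigl(I+(xI-A)^{-1}ee^T\bigr)=1+\sum_{k\ge0}\frac{e^TA^ke}{x^{k+1}}.$$
The left side is the same for $G$ and $H$, so $e^TA^ke=e^TB^ke$ for all $k\ge0$.
\end{proof}

\begin{lemma}[cf.\ \cite{JN,WX}]\label{ortho}
Suppose that $\det W\ne0$. Then $\det V=\pm\det W$, and $Q=WV^{-1}$ satisfies
$$Q^TQ=I,\qquad Q^TAQ=B,\qquad Qe=e.$$
If $Q$ is integral, then $G$ and $H$ are isomorphic.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{walks} entry by entry gives $W^TW=V^TV$ and $W^TAW=V^TBV$. Hence $\det V=\pm\det W$, $Q^TQ=I$ and $Q^TAQ=B$. The first column of $QV=W$ reads $Qe=e$. An integral orthogonal matrix is a signed permutation matrix, and $Qe=e$ makes all the signs positive.
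\end{proof}

The next lemma accounts for the factor $2^{\lfloor n/2\rfloor}$. It concerns a single graph, so it applies to $V$ as well as to $W$. The parity and rank observations in its proof are due to Wang.

\begin{lemma}[cf.\ \cite{W13,W17}]\label{inverse}
Let $t=\lfloor n/2\rfloor$. If $\det W=\pm2^tb$ for a positive integer $b$, then $2bW^{-1}$ is integral.
\end{lemma}

\begin{proof}
Put $w_k=e^TA^ke$, and let $y=A^je$. Then $w_{2j+1}=y^TAy$ is even, because $A$ is symmetric with zero diagonal, and $w_{2j}=y^Ty\equiv e^Ty=w_j\pmod 2$. By induction, $w_k$ is even for all $k\ge1$.

Thus $W^TW=(w_{i+j-2})$ has at most one odd entry, and its nullity modulo $2$ is at least $n-1$. The nullity of a product is at most the sum of the nullities of the factors, so $W$ has nullity at least $\lceil (n-1)/2\rceil=t$ modulo $2$. Every $(n-1)\times(n-1)$ submatrix of $W$ therefore has rank at most $n-t$ modulo $2$. Row swaps and row additions make $t-1$ of its rows even, so its determinant is divisible by $2^{t-1}$. Hence $2bW^{-1}=\pm\operatorname{adj}(W)/2^{t-1}$ is integral.
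\end{proof}

\section{Proof of Theorem 1.1}

The whole argument rests on the following lemma. The idea is to split a product $fg$ into two summands, and to evaluate one of them in $G$ and the other in $H$.

\begin{lemma}\label{key}
Let $p$ be a prime divisor of a positive integer $m$. If $f,g\in\mathbb{Z}[x]$ satisfy $f(A)e\equiv0$ and $g(B)e\equiv0\pmod m$, then
$$e^Tf(A)g(A)e\equiv0\pmod{pm}.$$
\end{lemma}

\begin{proof}
Let bars denote reduction modulo $p$. In $\mathbb{F}_p[x]$, write $\bar f=df_1$ and $\bar g=dg_1$ with $f_1,g_1$ coprime. (If $\bar f=\bar g=0$, take $d=0$ and $f_1=g_1=1$.) By B\'ezout's identity, $rf_1+sg_1=1$ for some $r,s\in\mathbb{F}_p[x]$. Choose $u\in\mathbb{Z}[x]$ with $\bar u=rf_1$, and put $v=1-u$, so that $\bar v=sg_1$. Then $\bar u\bar g=rg_1\bar f$ is a multiple of $\bar f$, and $\bar v\bar f=sf_1\bar g$ is a multiple of $\bar g$. Consequently
\begin{equation}\label{modp}
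(ug)(A)e\equiv0\quad\text{and}\quad(vf)(B)e\equiv0\pmod p.
\end{equation}
Now $fg=ufg+vfg$ in $\mathbb{Z}[x]$. Applying Lemma~\ref{walks} to the second summand and using the symmetry of $A$ and $B$, we get
\begin{align*}
e^T(fg)(A)e&=e^T(ufg)(A)e+e^T(vfg)(B)e\\
&=\bigl(f(A)e\bigr)^T\bigl((ug)(A)e\bigr)+\bigl(g(B)e\bigr)^T\bigl((vf)(B)e\bigr).
\end{align*}
In each of these two inner products, the first vector is divisible by $m$ by hypothesis, and the second is divisible by $p$ by \eqref{modp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Write $\det W=\pm2^{\lfloor n/2\rfloor}b$ with $b$ positive, odd and square-free. Then $m=2b$ is square-free. Let $H$ be any graph generalized cospectral with $G$, and let $Q$ be as in Lemma~\ref{ortho}. Since $\det V=\pm\det W$, Lemma~\ref{inverse} shows that both $mW^{-1}$ and $mV^{-1}$ are integral.

Fix indices $i$ and $j$. Let $f,g\in\mathbb{Z}[x]$ be the polynomials whose coefficients, starting from the constant term, form the $i$-th column of $mW^{-1}$ and the $j$-th column of $mV^{-1}$, respectively. In terms of the standard basis $\varepsilon_1,\ldots,\varepsilon_n$ of $\mathbb{Z}^n$, this means that
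$$f(A)e=m\varepsilon_i,\qquad g(B)e=m\varepsilon_j.$$
From $QB=AQ$ and $Qe=e$ we have $Qg(B)e=g(A)e$, and so
\begin{equation}\label{entry}
m^2Q_{ij}=\bigl(f(A)e\bigr)^TQ\,g(B)e=e^Tf(A)g(A)e.
\end{equation}
By Lemma~\ref{key}, the integer on the right is divisible by $p^2$ for every prime $p\mid m$. As $m$ is square-free, it is divisible by $m^2$. Thus every $Q_{ij}$ is an integer, and $H$ is isomorphic to $G$ by Lemma~\ref{ortho}.
\end{proof}

\section{An extension beyond Theorem 1.1}

Square-freeness was used only in the last step, so the proof also bounds the denominators of $Q$ in general. Suppose that $\det W\neq0$. Let $d_n(G)$ be the least positive integer whose product with $W^{-1}$ is integral; this is the last invariant factor of $W$. Define $d_n(H)$ likewise. Following \cite{WX}, the \textit{level} $\ell$ of $Q=WV^{-1}$ is the least common denominator of its entries. We write $\operatorname{rad}(m)$ for the product of the distinct primes dividing $m$.

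\begin{them}\label{Ext}
Let $G$ and $H$ be generalized cospectral graphs with non-singular walk-matrices, and let $m=\operatorname{lcm}(d_n(G),d_n(H))$. Then $\ell$ divides $m/\operatorname{rad}(m)$. In particular, if $d_n(G)$ and $d_n(H)$ are both square-free, then $G$ and $H$ are isomorphic.
\end{them}

\begin{proof}
The matrices $mW^{-1}$ and $mV^{-1}$ are integral. Hence $mQ$ is integral, and \eqref{entry} holds with $f$ and $g$ chosen as before. By Lemma~\ref{key}, every prime divisor of $m$ divides every entry of $mQ$. So $(m/\operatorname{rad}(m))Q$ is integral. The last assertion follows from Lemma~\ref{ortho}.
\end{proof}

We illustrate the method with two further known results.

First, Qiu et al.\ \cite{QWWZ} proved that $\ell\mid d_n(G)/p$ if $W$ has rank $n-1$ modulo an odd prime $p$. In this case $d_n(G)$ is the only invariant factor of $W$ divisible by $p$, so it contains the full power of $p$ in $\det W$. Since $d_n(H)$ divides $\det V=\pm\det W$, the prime $p$ has the same exponent in $m$ as in $d_n(G)$. By Theorem~\ref{Ext}, it has a smaller exponent in $\ell$. Finally $\ell\mid d_n(G)$, because $Q^T=VW^{-1}$, and the result follows.

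Second, Van Werde \cite{VW} proved that a graph with loops allowed is determined by the polynomial $\det(xI-A-yee^T)$ if $\det W$ is square-free. The values $y=0$ and $y=-1$ give the two determinants in the proof of Lemma~\ref{walks}, and the zero diagonal of $A$ was needed only in Lemma~\ref{inverse}. So the proof in Section 3 applies with $m=|\det W|$, for which $mW^{-1}$ and $mV^{-1}$ are integral by Cramer's rule.

\section{Conclusions and future work}

We have proved Wang's criterion by writing each entry of $Q$ as a combination of walk counts and applying one congruence. The facts in Section 2 are also used in \cite{W13,W17} and \cite{QWWZ}. The separate arguments of those papers for odd primes and for the prime $2$ are both replaced by Lemma~\ref{key} and identity \eqref{entry}. In particular, the proof of Theorem~\ref{Main} needs no Smith normal form, no Sachs or Cayley--Hamilton theorem, no eigenvectors modulo $p$, and no structure theory of lattices or finite rings.

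Theorem~\ref{Ext} involves both graphs. It shows that a graph $G$ with square-free $d_n(G)$ is DGS exactly when $d_n(H)$ is square-free for every generalized cospectral graph $H$. Wang's hypothesis guarantees this through the determinant alone. It would be interesting to know whether the wider criteria of \cite{WWZ,GWW} admit equally short proofs along these lines.

\end{document}
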